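\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\e{\varepsilon}
\def\w{\omega}

\begin{document}

\title{Orderings, graph manifolds and zero entropy braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Seifert fibred and Sol manifolds with bi-orderable fundamental group were classified by Boyer, Rolfsen and Wiest. We extend the classification to all orientable graph manifolds. The answer is an explicit system of equations and sign conditions on the graph of the torus decomposition, which generically reduces to a comparison of signs of determinants. As a consequence we determine which graph links have bi-orderable groups and which braids of zero entropy are order-preserving. We also prove that deciding bi-orderability of a graph manifold group is NP-complete.
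\end{abstract}

\maketitle

\section{Introduction}

A \emph{bi-ordering} of a group is a strict total order which is preserved by multiplication on either side, and a group possessing one is \emph{bi-orderable}. Conjugate elements of a bi-ordered group have the same sign. An automorphism is \emph{order-preserving} if it leaves some bi-ordering invariant.

Kin and Rolfsen \cite{KR18} asked which braids act on the free group by order-preserving automorphisms. A braid does so exactly when the group of its mapping torus is bi-orderable, so their question belongs to the problem of recognizing the bi-orderable $3$-manifold groups. Boyer, Rolfsen and Wiest \cite{BRW05} solved that problem for Seifert fibred and Sol manifolds, which accounts for the periodic braids. For other fibred manifolds there are sufficient conditions and obstructions; see for example \cite{PR03,CR12,CCR24,JL25,JST26}. Boyer and Clay \cite{BC17} analysed \emph{left}-orderings of graph manifold groups by matching slopes along tori. Bi-orderings of amalgams are more delicate \cite{Ber90,CC25}, and we know of no earlier classification for graph manifolds.

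This paper gives one. We show that a graph manifold has bi-orderable group if and only if its pieces are products and its graph carries what we call a balanced weighting (Theorem~\ref{main}). A free product is bi-orderable exactly when its factors are \cite{Vin49}. So, together with \cite{BRW05}, this settles the problem for every compact orientable $3$-manifold with empty or toral boundary which has no hyperbolic piece. In particular it answers the question of Kin and Rolfsen for all braids of zero entropy. The pseudo-Anosov case is not treated here.

Section~\ref{s:graph} recalls the numerical invariants of a graph manifold and defines balanced weightings. Section~\ref{s:groups} collects the facts about ordered groups that we need. The classification is proved in Section~\ref{s:main}. In Section~\ref{s:app} we apply it to links, fibrations and braids, and derive a determinant test. In Section~\ref{s:np} we show that bi-orderability of graph manifold groups is decidable, and in fact NP-complete. Appendix~\ref{s:free} constructs invariant orderings of free groups from orderings of their homology.

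\section{Graph manifolds}\label{s:graph}

\subsection{Pieces}
In this paper a \emph{graph manifold} is a compact, connected, oriented, irreducible $3$-manifold $M$ with empty or toral boundary, not covered by a torus bundle, whose JSJ tori form a nonempty family cutting $M$ into Seifert fibred \emph{pieces}. The pieces and the tori are $\pi_1$-injective. We need the following case of the classification for Seifert manifolds.

\begin{thm}[{\cite[Theorem 1.5]{BRW05}}]\label{BRW}
A compact orientable Seifert manifold with nonempty boundary has bi-orderable fundamental group if and only if it is the product of an orientable surface and a circle.
\end{thm}

We say that $M$ \emph{has product pieces} if all its pieces are of this form, and we assume so for the rest of this section. By minimality of the JSJ family, the base surfaces have negative Euler characteristic, and the fibres on the two sides of a JSJ torus are not parallel.

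Let $\Gamma$ be the graph with a vertex $v$ for each piece $M_v=\Sigma_v\times S^1$ and an edge for each JSJ torus. We write $e\colon v\to w$ for a directed edge, $\bar e$ for its reverse, and $E(v)$ for the set of directed edges starting at $v$. A loop at $v$ contributes two elements to $E(v)$. A vertex $v$ is \emph{tight} if $\Sigma_v$ has genus zero and $M_v$ does not meet $\partial M$. A tight vertex has valence at least three.

\subsection{Intersection numbers and charges}
Orient each $\Sigma_v$ and each fibre so that the product orientation is that of $M$. An edge $e\in E(v)$ corresponds to a boundary torus of $M_v$. Its first homology $A_e$ has a basis $c_e,t_e$, given by the oriented boundary curve of $\Sigma_v$ and the fibre. The gluing identifies $A_e$ with $A_{\bar e}$, and we write
\[
t_{\bar e}=b_e c_e+d_e t_e,\qquad k_v=\sum_{e\in E(v)}\frac{d_e}{b_e}.
\]
The integer $b_e$ is the intersection number of the two fibres. It is nonzero, and $b_{\bar e}=b_e$ because the gluing reverses orientation. The number $k_v$ is the \emph{charge} of $v$. It will be used only when $v$ is tight.

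\subsection{Balanced weightings}
A \emph{weighting} of $\Gamma$ consists of signs $\e_v=\pm1$ for the vertices and \emph{ratios} $r_e\in[0,\infty]$ for the directed edges, with $r_{\bar e}=1/r_e$. Given a weighting, put
\[
\w_e=\e_v\e_w/b_e\qquad\text{for } e\colon v\to w.
\]
An edge is \emph{regular} if $0<r_e<\infty$. A vertex $v$ is \emph{exact} if it is tight and $r_e<\infty$ for all $e\in E(v)$. Note that an edge between exact vertices is regular. An \emph{isolated tree} is a nonempty set $D$ of exact vertices such that the subgraph induced on $D$ is a tree and $r_e=0$ for every edge $e$ leaving $D$.

\begin{definition}
A weighting is \emph{balanced} if the following hold.
\begin{enumerate}
\item[(B1)] At each exact vertex $v$ we have $\sum_{e\in E(v)}\w_e r_e=k_v$.
\item[(B2)] At each tight vertex $v$ which is not exact, $\w_e$ takes both signs on the edges $e\in E(v)$ with $r_e=\infty$.
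\item[(B3)] For each isolated tree $D$, $\w_e$ takes both signs on the edges leaving $D$.
\end{enumerate}
\end{definition}

In a bi-ordering, $\e_v$ will be the sign of the fibre of $M_v$, and $r_e$ the relative size of two adjacent fibres. Equation (B1) is a relative of the Buyalo--Kobel'skii--Neumann equation, which governs horizontal surfaces and metrics of nonpositive curvature; see \cite{BS05}.

\section{Orderable groups}\label{s:groups}

We use two standard facts. First, if $R$ is a normal subgroup of $G$ which has a bi-ordering invariant under conjugation by $G$, and $G/R$ is bi-orderable, then $G$ is bi-orderable lexicographically. The second concerns abelian groups.

\begin{prop}[{\cite[Chapter III]{Fuc63}}]\label{cone}
Let $P$ be a submonoid of a torsion-free abelian group with $P\cap(-P)=\{0\}$. Then the group has an ordering in which every element of $P$ is nonnegative.
\end{prop}

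The next lemma is the source of our obstructions.

\begin{lem}\label{powers}
In a bi-ordered group, suppose that $z_1,\dots,z_m$ are central, that $a\ge1$, and that $g_i^a\ge z_i$ for all $i$. Then $(g_1\cdots g_m)^a\ge z_1\cdots z_m$, and this inequality is strict if one of the given ones is.
\end{lem}

\begin{proof}
If $gh\le hg$, then repeatedly replacing $hg$ by $gh$ shows that $(gh)^a\ge g^ah^a$. If $hg\le gh$, then similarly $(gh)^a\ge h^ag^a$. This gives the case $m=2$, and the rest follows by induction.
\end{proof}

A subgroup of a torsion-free abelian group is \emph{pure} if the quotient by it is torsion-free. The following is proved by a back-and-forth argument of the usual kind.

\begin{lem}\label{homog}
Let $W_0$ be an ordered abelian group, and let $\theta_1,\dots,\theta_m$ be order-preserving isomorphisms between pure subgroups of $W_0$. Then $W_0$ is a pure ordered subgroup of an ordered abelian group $W$ such that each $\theta_i$ extends to an automorphism of $W$ preserving its order.
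\end{lem}

\begin{proof}
Let $\theta\colon A\to B$ be an order-preserving isomorphism between pure subgroups of an ordered abelian group $X$. Put
\[
X'=(X\oplus X)/\{(\theta a,-a)\mid a\in A\},
\]
and let $i,j\colon X\to X'$ be the two inclusions. Their cokernels are $X/A$ and $X/B$. Hence $X'$ is torsion-free and both copies of $X$ are pure. If $i(x)+j(y)=0$ with $x,y\ge0$, then $x=\theta a$ and $y=-a$ for some $a\in A$, so $x=y=0$. By Proposition~\ref{cone} we can order $X'$ so that $i$ and $j$ preserve order. Identify $X$ with $i(X)$. Then $j$ extends $\theta$ to all of $X$, and it is again an order-preserving isomorphism between pure subgroups. Pure subgroups of $X$ remain pure in $X'$.

Starting from $W_0$, apply this step to the current extensions of $\theta_1,\theta_1^{-1},\dots,\theta_m,\theta_m^{-1}$ in turn, and repeat indefinitely. The union of the resulting groups is the required $W$.
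\end{proof}

An \emph{ordering of a real vector space} is an ordering of its additive group which is preserved by positive scalars. The following is proved in Appendix~\ref{s:free}.

\begin{prop}\label{free}
Let $G$ act by automorphisms on a free group $R$ of any rank. If the real vector space $H_1(R;\R)$ has a $G$-invariant ordering, then $R$ has a $G$-invariant bi-ordering.
\end{prop}

\section{Bi-orderable graph manifolds}\label{s:main}

Suppose that $M$ has product pieces. A choice of an ordering of each group $A_e=A_{\bar e}$ is an \emph{admissible family} if the following hold.
\begin{enumerate}
\item[(A1)] For each vertex $v$, the elements $t_e$ with $e\in E(v)$ all have the same sign.
\item[(A2)] For each tight vertex $v$, if nonnegative elements $x_e\in A_e$, $e\in E(v)$, have sum zero in $H_1(M_v)$, then they are all zero.
\end{enumerate}
For tight $v$, the tuples with sum zero in $H_1(M_v)$ are those of the form
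\begin{equation}\label{relation}
x_e=a\,c_e+n_e t_e,\qquad a,n_e\in\Z,\qquad \sum_{e\in E(v)} n_e=0.
\end{equation}

\begin{thm}\label{main}
For a graph manifold $M$ the following are equivalent.
\begin{enumerate}
\item $\pi_1(M)$ is bi-orderable.
\item $M$ has product pieces and an admissible family of orderings.
\item $M$ has product pieces and $\Gamma$ has a balanced weighting.
\end{enumerate}
\end{thm}

The proof occupies the next three subsections.

\subsection{Restricting a bi-ordering}

\begin{proof}[Proof that \textup{(1)} implies \textup{(2)}]
The pieces are products by Theorem~\ref{BRW}. A bi-ordering of $\pi_1(M)$ restricts to an ordering of each $A_e$, which by conjugation invariance does not depend on basepoints. For $e\in E(v)$ the elements $t_e$ are all conjugate to the central generator $t$ of $\pi_1(M_v)$, so (A1) holds.

Let $v$ be tight. Its boundary curves are represented by elements $c_1,\dots,c_m$ of $\pi_1(M_v)$ with $c_1\cdots c_m=1$. Suppose that $c_i^at^{n_i}\ge1$ for all $i$, where $\sum n_i=0$. If $a>0$, then Lemma~\ref{powers} with $z_i=t^{-n_i}$ shows that none of these inequalities is strict. If $a<0$, apply the lemma to $c_m^{-1},\dots,c_1^{-1}$. If $a=0$, then no two of the $n_i$ have opposite signs, so all of them vanish. This proves (A2).
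\end{proof}

\subsection{Constructing a bi-ordering}
We first map $\pi_1(M)$ to a bi-orderable group in which the tori survive, and then order the kernel.

\begin{proof}[Proof that \textup{(2)} implies \textup{(1)}]
\emph{Step 1: nilpotent quotients of the pieces.} We define a quotient $N_v$ of $\pi_1(M_v)$, with centre $Z_v$. If $\Sigma_v$ has genus zero, let $N_v=Z_v=H_1(M_v)$. Otherwise write
\[
\pi_1(M_v)=\Big\langle \alpha_j,\beta_j,c_1,\dots,c_m \ \Big|\ \prod_j[\alpha_j,\beta_j]\,c_1\cdots c_m=1\Big\rangle\times\langle t\rangle .
\]
Obtain $N_v$ by killing $\alpha_j,\beta_j$ for $j\ge2$ and making all the $c_i$ central. This is the product of the integral Heisenberg group with $\Z^m$. Its centre $Z_v$ is free abelian on $c_1,\dots,c_m,t$, and $N_v/Z_v\cong\Z^2$.

In both cases each $A_e$, $e\in E(v)$, maps isomorphically onto a direct summand of $Z_v$. If $v$ is not tight, the only tuples $(x_e)$ with sum zero in $Z_v$ are $x_e=n_et_e$ with $\sum n_e=0$. So, by (A1) or (A2), nonnegative elements of the $A_e$ have sum zero in $Z_v$ only when they all vanish. By Proposition~\ref{cone}, $Z_v$ has an ordering extending the orderings of the $A_e$.

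\emph{Step 2: a bi-orderable target.} Order $W_0=\bigoplus_v Z_v$ lexicographically. Choose a direction $e\colon v\to w$ on each edge. The gluing gives an order-preserving isomorphism $\theta_e$ from $A_e\subset Z_v$ to $A_{\bar e}\subset Z_w$, and these subgroups are pure in $W_0$. Let $W$ be given by Lemma~\ref{homog}. Let $\Phi$ be the free group with a generator $\tau_e$ for each edge, acting on $W$ through the extensions of the $\theta_e$.

For $f\in\Phi$ let $N_v^f=\{g^f\mid g\in N_v\}$ be a copy of $N_v$. Define $N$ to be the quotient of the restricted direct product
\[
W\times\bigoplus_{f,v}N_v^f
\]
in which $z^f$ is identified with $f\cdot z\in W$, for all $f\in\Phi$ and $z\in Z_v$. Then $W$ embeds as a central subgroup of $N$, and $N/W=\bigoplus_{f,v}N_v/Z_v$. The action of $\Phi$ extends to $N$ by $f'\cdot g^f=g^{f'f}$. Put $H=N\rtimes\Phi$.

The group $N/W$ is a finite direct sum of copies of $\Z[\Phi]$. A bi-ordering of $\Phi$ gives it a $\Phi$-invariant ordering by leading coefficients, so $H/W$ is bi-orderable. Conjugation by $H$ acts on $W$ through $\Phi$, and so preserves its ordering. Therefore $H$ is bi-orderable.

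Let $\rho_v\colon\pi_1(M_v)\to N_v^1\to H$ be the natural map. For $x\in A_e$ we have $\tau_e\rho_v(x)\tau_e^{-1}=\rho_w(\theta_e x)$. By the definition of the fundamental group of a graph of groups \cite[I.5.1]{Ser80}, there is a homomorphism $\rho\colon\pi_1(M)\to H$ whose restriction to each $\pi_1(M_v)$ is conjugate to $\rho_v$. Let $Q$ be its image and $R$ its kernel. The group $Q$ is bi-orderable. The subgroups of $\pi_1(M)$ carried by the JSJ tori and by the fibres are mapped isomorphically onto pure subgroups of $W$.

\emph{Step 3: the kernel.} The group $R$ acts on the Bass--Serre tree of $M$ with trivial edge stabilizers. Each vertex stabilizer meets the corresponding fibre subgroup trivially, so it embeds in a free group $\pi_1(\Sigma_v)$. Hence $R$ is a free product of free groups, and is free.

Let $\widetilde M\to M$ be the cover corresponding to $R$, with deck group $Q$. Let $\widetilde M_v$ and $\widetilde T_e$ be the full preimages of the pieces and of the JSJ tori. The components of $\widetilde T_e$ are planes, so Mayer--Vietoris gives an exact sequence of $\R[Q]$-modules
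\begin{equation}\label{MV}
0\to\bigoplus_v H_1(\widetilde M_v;\R)\to H_1(R;\R)\to\bigoplus_e H_0(\widetilde T_e;\R).
\end{equation}
Here $H_0(\widetilde T_e;\R)=\R[Q/S]$, where $S$ is the image of the torus group.

To describe the left-hand term, retract $\Sigma_v$ to a wedge of oriented circles. The fibres of $M_v$ lift to lines, and collapsing these lines gives an equivariant homotopy equivalence from $\widetilde M_v$ to an oriented graph. The edges of this graph over one circle of the wedge form the $Q$-set $Q/S$, where $S$ is now the image of the fibre subgroup. Thus $H_1(\widetilde M_v;\R)$ embeds, as the module of $1$-cycles, in a finite sum of copies of $\R[Q/S]$.

Each of these subgroups $S$ is pure in $W$. Choose an ordering of the torsion-free abelian group $W/S$. Declare $qS<q'S$ if $q^{-1}q'$ is positive in $H/W$, or if it lies in $W$ and is positive in $W/S$. This is a $Q$-invariant total order on $Q/S$. So $\R[Q/S]$ has a $Q$-invariant ordering as a real vector space, by leading coefficients.

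The existence of such an ordering passes to submodules and, lexicographically, to extensions. By \eqref{MV}, $H_1(R;\R)$ has one. Proposition~\ref{free} now gives a bi-ordering of $R$ invariant under conjugation by $\pi_1(M)$. Since $Q$ is bi-orderable, so is $\pi_1(M)$.
\end{proof}

\subsection{From orderings to weightings}
A family of orderings satisfying (A1) determines a weighting as follows. Extend each ordering to $A_e\otimes\Q$. For $e\in E(v)$ let $\e_v$ be the sign of $t_e$, and put
\[
u_e=\e_vt_e>0,\qquad r_e=\sup\{q\in\Q\mid q\,u_e<u_{\bar e}\}.
\]
The next proposition shows that (2) and (3) are equivalent, and so completes the proof of Theorem~\ref{main}.

\begin{prop}\label{weights}
The weightings determined by admissible families are exactly the balanced weightings.
\end{prop}

\begin{proof}
Fix a weighting, and consider the orderings of $A_e$ which give rise to it. After reversing $e$ if necessary, $r_e<\infty$. Then $pu_e+qu_{\bar e}$ has the sign of $p+qr_e$ whenever this number is nonzero. If $r_e$ is irrational, this determines the ordering. If $r_e$ is rational, it remains to specify the sign of
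\[
z_e=\w_e(u_{\bar e}-r_eu_e).
\]
When $r_e=0$ this is the sign of $\w_e$. When $r_e>0$ either sign is possible, and $z_{\bar e}=-z_e/r_e$ has the opposite one.

Let $v$ be tight. Tuples \eqref{relation} with $a=0$ cannot violate (A2), because of (A1). If $a\ne0$, then $x_e=a\e_vy_e$, where
\[
y_e=\w_eu_{\bar e}-s_eu_e,\qquad s_e=d_e/b_e-n_e/a .
\]
Every rational tuple $(s_e)$ with sum $k_v$ arises in this way, with $a$ of either sign. Hence (A2) fails at $v$ exactly when some rational tuple $(s_e)$ with sum $k_v$ makes all the $y_e$ have the same sign.

Suppose that $v$ is not exact. When $r_e=\infty$, the element $y_e$ has the sign of $\w_e$ for every $s_e$. So (B2) implies (A2) at $v$. If instead these $\w_e$ have a common sign, choose $s_e$ on the other edges to give $y_e$ that sign, and use an edge with $r_e=\infty$ to make the sum $k_v$. Then (A2) fails.

Suppose that $v$ is exact. If (B1) fails, we can take all the $s_e$ below the numbers $\w_er_e$, or all of them above, and (A2) fails. If (B1) holds, the $y_e$ can have a common sign only if $s_e=\w_er_e$ for all $e$, and then $y_e=z_e$.

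We conclude that a family satisfying (A1) is admissible if and only if (B1), (B2) and the following condition hold.
\begin{enumerate}
\item[$(*)$] If $v$ is exact and $r_e$ is rational for all $e\in E(v)$, then the elements $z_e$, $e\in E(v)$, take both signs.
\end{enumerate}

Now take an admissible family and an isolated tree $D$. Solving (B1) from the leaves inwards shows that the ratios on $D$ are rational. Suppose that $\w_e$ has one sign, say positive, on all edges leaving $D$. By $(*)$, each vertex of $D$ is the start of an edge $e$ inside $D$ with $z_e<0$. No edge has this property in both directions, so the tree has at least $|D|$ edges. This contradiction proves (B3).

Conversely, take a balanced weighting. Put $\eta_e=\operatorname{sign}\w_e$ when $r_e=0$. It suffices to choose signs $\eta_e=-\eta_{\bar e}$ on the regular edges so that $\eta$ takes both signs on $E(v)$ for every exact $v$. We can then give $z_e$ the sign $\eta_e$ whenever $r_e$ is rational.

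Let $D$ be a component of the graph formed by all vertices and the regular edges. We choose a \emph{core} in $D$ on which the requirement is met.
\begin{itemize}
\item If $D$ has a vertex which is not exact, take that vertex.
\item Otherwise, if $D$ contains a cycle, take the cycle, with $\eta=+1$ in one direction around it.
\item Otherwise $D$ is an isolated tree. By (B3) there are edges $e_-,e_+$ leaving $D$ with $\eta_{e_\pm}=\pm1$. Take the path in $D$ from the start of $e_-$ to the start of $e_+$, with $\eta=+1$ in that direction.
\end{itemize}
Join the other vertices of $D$ to the core by a forest rooted in the core, and choose $\eta$ arbitrarily on the edges of $D$ in neither the core nor the forest. Treat the vertices outside the core in order of decreasing depth in the forest. When an exact vertex is reached, only the edge to its parent is still unsigned. Choose that sign so that both signs occur.
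\end{proof}

\begin{cor}\label{compact}
The set of balanced weightings is compact.
\end{cor}

\begin{proof}
The space of families of orderings, with the topology of pointwise convergence of signs, is compact. A failure of (A1) or (A2) involves finitely many elements, so the admissible families form a closed subset. The weighting depends continuously on the family.
\end{proof}

\section{Links, braids and determinants}\label{s:app}

Let $M$ have product pieces. By a \emph{holonomy} we mean positive real numbers $x_e$ with $x_{\bar e}=1/x_e$. Consider the linear equations
\begin{equation}\label{linear}
\sum_{e\colon v\to w}\frac{x_e\,a_w}{b_e}=k_va_v\qquad\text{for all tight } v,
\end{equation}
with one real unknown $a_v$ for each vertex of $\Gamma$. A solution with no zero entry gives a balanced weighting, namely $\e_v=\operatorname{sign}a_v$ and $r_e=x_e|a_w/a_v|$. Indeed (B1) holds and all edges are regular. An isolated tree would then be all of $\Gamma$, which is impossible because tight vertices have valence at least three.

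\subsection{Graph links and fibrations}

\begin{thm}\label{easy}
Let $M$ be a graph manifold. Suppose that $M$ fibres over the circle, or that every JSJ torus separates, as happens for a link exterior in $S^3$. Then $\pi_1(M)$ is bi-orderable if and only if $M$ has product pieces.
\end{thm}

\begin{proof}
Assume that $M$ has product pieces. We solve \eqref{linear} with all $x_e=1$ and no zero entry.

If $M$ fibres, let $a_v$ be the value of the fibration class on the Seifert fibre of $M_v$. Evaluating this class on $\sum_{e\in E(v)}c_e=0$ gives \eqref{linear}. If $a_v=0$, the Seifert fibre would lie in the group of the fibre surface, and would centralize its nonabelian subgroup $[\pi_1(M_v),\pi_1(M_v)]$. This cannot happen in an orientable surface group.

If every torus separates, $\Gamma$ is a tree. Choose a root and assign nonzero values working away from it. A tight vertex has at least two children, so its equation can be met with nonzero values at all of them.
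\end{proof}

The fibred case solves \cite[Problem 1.11]{BRW05} for graph manifolds.

\begin{rem}
If no vertex is tight, every weighting is balanced. Each graph manifold has a finite cover with product pieces of positive genus; see \cite[Lemma 2.1]{Sun26}, where such covers are shown to have poly-free groups. By Theorem~\ref{main} their groups are bi-orderable. In particular one recovers virtual bi-orderability without the virtual specialness theorems of \cite{Liu13,PW14}, and without their need for nonpositive curvature.
\end{rem}

\subsection{Braids of zero entropy}
A periodic mapping class of a punctured disk is conjugate to a rotation. In the terminology of \cite{KR18}, it has \emph{type 1} if the rotation is trivial or its centre is a puncture.

\begin{thm}[{\cite[Theorem 4.10]{KR18}}]\label{KR}
A periodic braid is order-preserving if and only if it has type 1.
\end{thm}

Let $\beta\in B_n$, and cut the punctured disk along the canonical reduction system of $\beta$. Regard the inner boundary circles of each resulting region as punctures. The first return map of $\beta$ to a region is then a mapping class of a punctured disk, which we call a \emph{component} of $\beta$. The braid has zero entropy exactly when all its components are periodic.

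\begin{thm}\label{braids}
A braid of zero entropy is order-preserving if and only if all its components have type 1.
\end{thm}

\begin{proof}
By Theorem~\ref{KR} we may assume that the reduction system is nonempty. Replace the punctures by boundary circles, and let $M$ be the mapping torus. The braid is order-preserving if and only if $\pi_1(M)$ is bi-orderable \cite[Proposition 4.1]{KR18}. The reducing curves suspend to the JSJ tori of $M$, and the pieces are the mapping tori of the components. Thus $M$ is a fibred graph manifold. By Theorems~\ref{BRW} and \ref{KR}, a piece is a product exactly when its component has type 1. Now apply Theorem~\ref{easy}.
\end{proof}

\subsection{A determinant test}
For a holonomy $x$, let $L(x)$ be the matrix indexed by the tight vertices with entries
\[
L(x)_{vw}=k_v\delta_{vw}-\sum_{e\colon v\to w}x_e/b_e .
\]
Let $L$ be the symmetric matrix obtained when all $x_e=1$.

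A \emph{cycle} is an embedded circle in $\Gamma$, possibly with only one or two edges. For a cycle $Y$ put $b(Y)=-\prod_{e\in Y}b_e$, with one factor for each undirected edge. For a family $C$ of disjoint cycles put $b(C)=\prod_{Y\in C}b(Y)$, and let $L_C$ and $L_C(x)$ be obtained by deleting the rows and columns of the vertices on $C$. The empty matrix has determinant $1$.

\begin{thm}\label{det}
Suppose that $M$ has product pieces and that no principal minor of $L$ is zero.
\begin{enumerate}
\item If some vertex is not tight, then $\pi_1(M)$ is bi-orderable.
\item If all vertices are tight, then $\pi_1(M)$ is bi-orderable if and only if
\[
b(C)\,\det L_C\,\det L<0
\]
for some family $C$ of disjoint cycles.
\end{enumerate}
\end{thm}

We first show that, under this hypothesis, zero entries in a solution of \eqref{linear} do no harm.

\begin{lem}\label{levels}
Suppose that no principal minor of $L$ is zero. If \eqref{linear} has a nonzero solution for some holonomy, then $\Gamma$ has a balanced weighting.
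\end{lem}

\begin{proof}
We give each vertex a level and a value $a_v\neq0$. The vertices in the support of the given solution have level $1$, and keep their values. Suppose that the levels below $i$ have been assigned, and that the set $U$ of remaining vertices is nonempty. Take unknowns indexed by $U$, and impose \eqref{linear} at those tight vertices of $U$ which have no neighbour outside $U$. As $\Gamma$ is connected, there are fewer equations than unknowns. Choose a nonzero solution. The vertices in its support receive level $i$ and their values in this solution.

Put $\e_v=\operatorname{sign}a_v$. For $e\colon v\to w$, let $r_e$ be $\infty$, $x_e|a_w/a_v|$ or $0$ according as the level of $w$ is less than, equal to or greater than that of $v$.

If $v$ is exact, its equation was imposed at its own level, and this gives (B1). If $v$ is tight but not exact, let $i$ be the least level of a neighbour. The equation at $v$ was imposed at stage $i$, when the unknown at $v$ was zero. So the terms $x_ea_w/b_e$ with $w$ of level $i$ have sum zero, which gives (B2).

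Finally, the values on an isolated tree $D$ would form a kernel vector for the principal submatrix of $L(x)$ on $D$. Since $D$ has no cycles, the determinant of this submatrix does not depend on $x$. It is therefore a vanishing principal minor of $L$. So there are no isolated trees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{det}]
In case (1), the system \eqref{linear} has more unknowns than equations, and Lemma~\ref{levels} applies. Assume from now on that all vertices are tight.

Suppose that $C$ satisfies the inequality and has $m$ vertices. Orient its cycles. Put $x_e=s$ on their forward edges, $x_e=1/s$ on the reversed edges, and $x_e=1$ elsewhere. As $s\to\infty$, the leading term of $\det L(x)$ is $s^m\det L_C/b(C)$, whose sign is opposite to that of $\det L$. Hence $L(x)$ is singular for some $s>1$, and Lemma~\ref{levels} applies.

Now suppose that $b(C)\det L_C\det L>0$ for every $C$. Fix a holonomy $x$. Let $\ell_Y$ be the sum of the $\log x_e$ in one direction around a cycle $Y$, and put
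\[
f_C(\tau)=b(C)\,\det L_C(x^\tau)\,\det L .
\]
In the permutation expansion of the determinant, going back and forth along one edge gives a factor independent of $x$. The two directions around a cycle $Y$ together give the factor $2\cosh(\tau\ell_Y)/b(Y)$. Differentiating, we get
\[
f_C'(\tau)=\sum_{Y\text{ disjoint from }C}\frac{2\ell_Y\sinh(\tau\ell_Y)}{b(Y)^2}\,f_{C\cup\{Y\}}(\tau).
\]
Since $f_C(0)>0$, downward induction on $C$ shows that $f_C(\tau)>0$ for $\tau\ge0$. Taking $C$ empty, we see that $L(x)$ is nonsingular for every holonomy. The inequalities we assumed are strict, so the same holds when the $k_v$ are replaced by any sufficiently close real numbers $k_v'$.

Suppose that there were a balanced weighting. By (B2), at each vertex which is not exact we can replace the infinite ratios by arbitrarily large finite ones so that $\sum\w_er_e=k_v$. Then replace the zero ratios by the corresponding small reciprocals. We obtain a holonomy $r'$ such that the numbers $k_v'=\sum_{e\in E(v)}\w_er'_e$ are as close as we like to the $k_v$. The vector $(\e_v)$ lies in the kernel of the matrix with charges $k'_v$ and holonomy $r'$. This is a contradiction.
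\end{proof}

\section{Non-bi-orderable graph manifolds and complexity}\label{s:np}

\subsection{Two pairs of pants}
Product pieces do not suffice for bi-orderability in general.

\begin{ex}
Let $M$ consist of two copies of $(\text{pair of pants})\times S^1$ glued to each other along three tori, with intersection numbers $b_1,b_2,b_3$ and charges $k,k'$. Then $\pi_1(M)$ fails to be bi-orderable exactly when the $b_i$ have the same sign and
\[
kk'<\Big(\frac1{b_1}+\frac1{b_2}+\frac1{b_3}\Big)^2 .
\]
Indeed, if the $b_i$ have the same sign, (B2) forces all edges to be regular. Then (B1) reads $\sum r_i/|b_i|=\pm k$ and $\sum 1/(r_i|b_i|)=\pm k'$, with a common sign. The product of these two sums takes exactly the values in $[(\sum1/b_i)^2,\infty)$, and scaling the $r_i$ adjusts their quotient freely.

If the signs differ, say $b_1b_2<0$, direct the edges away from the first piece and take $r_1=r_2=\infty$. When $k'=0$, take $r_3=\infty$ too. Otherwise choose the vertex signs and $r_3$ to satisfy (B1) at the second piece. Either weighting is balanced.
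\end{ex}

\subsection{NP-completeness}
We specify a graph manifold by the graph of its JSJ decomposition, the Seifert data of its pieces and its gluing matrices, with integers written in binary.

\begin{thm}\label{np}
Deciding whether a graph manifold has bi-orderable fundamental group is NP-complete. It remains so for closed graph manifolds with product pieces in which all $b_e=\pm1$ and all $d_e=0$.
\end{thm}

Membership in NP rests on the following lemma.

\begin{lem}\label{small}
If $\Gamma$ has a balanced weighting, then it has one of polynomial description length in which, for each exact vertex $v$, the ratios on $E(v)$ lie in a single real field of degree at most two over $\Q$.
\end{lem}

\begin{proof}
Take a balanced weighting with as few regular edges as possible. Let $D$ be a component of the subgraph induced on the exact vertices. Form a connected graph $D^+$ by adding the regular edges which leave $D$, each with its own new endpoint. Let $X$ be the set of choices of positive finite ratios on $D^+$ which satisfy (B1) at the vertices of $D$.

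Conditions (B2) and (B3) do not depend on the values of the regular ratios, so each point of $X$ gives a balanced weighting. By Corollary~\ref{compact}, so does each limit of such points. By minimality no ratio can tend to $0$ or $\infty$. Hence $X$ is compact.

We claim that $X$ has a point of the form $r_e=x_ea_w/a_v$, for $e\colon v\to w$, where $a$ is a positive vector on $D^+$ and $x$ is a holonomy equal to $1$ except on at most one edge. If $D^+$ is a tree, every point has this form with $x=1$.

Otherwise choose an edge $f$ on a cycle, and a point of $X$ at which $r_f$ is maximal. At that point, $dr_f$ and the differentials of the functions $F_v=\sum_{e\in E(v)}\w_er_e$, $v\in D$, are linearly dependent. So there are numbers $\lambda_v$, not all zero, such that $\sum\lambda_v\,dF_v$ is a multiple of $dr_f$. Put $\lambda=0$ at the new endpoints. For every edge $e\colon v\to w$ other than $f$ and $\bar f$, we obtain
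\[
\lambda_v r_e^2=\lambda_w .
\]
As $D^+$ stays connected when $f$ is removed, $\lambda$ is nowhere zero. So $D^+=D$, and $a_v=|\lambda_v|^{1/2}$ proves the claim.

For such a point, (B1) is the linear system $\sum_{e\colon v\to w}\w_ex_ea_w=k_va_v$, $v\in D$, summed over the edges of $D^+$. Whenever this system has a positive solution, its solution space is a line. Otherwise we could move $a$ through positive solutions to a nonzero vector with a zero entry, contradicting the compactness of $X$.

In the tree case the system is rational. In the other case it is square, and its determinant is a rational linear combination of $x_f$, $1$ and $x_f^{-1}$. Suppose that the determinant vanishes identically. A one-dimensional kernel varies continuously, so the set of $x_f$ admitting a positive solution is open in $(0,\infty)$. It is also nonempty, and it is compact because $X$ is. This is impossible. Hence $x_f$ is a root of a nonzero rational polynomial of degree at most two, with coefficients of polynomial size.

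In both cases Cramer's rule gives $a$, and so the ratios, with polynomial size. Do this independently for each $D$, and give ratio $1$ to any remaining regular edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{np}]
Whether the pieces are products is read off from the input. The weighting of Lemma~\ref{small} is then a certificate. Each equation (B1) is checked in one quadratic field, and (B2) is a check of signs. For (B3), note that an isolated tree is a component of the subgraph induced on the exact vertices. So the problem is in NP.

For hardness we use not-all-equal $3$-satisfiability, which is NP-complete \cite{Sch78}. An instance consists of variables with values $\pm1$ and clauses of three literals, each literal being a variable or its negative. One asks for an assignment under which every clause contains both values.

Take a piece with a genus one base for each variable, and a piece $(\text{pair of pants})\times S^1$ for each clause. For each literal in a clause, join the clause to the variable by an edge $e$ with gluing
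\[
c_e=\pm t_{\bar e},\qquad t_e=\pm c_{\bar e},
\]
where both signs are the sign of the literal. To ensure connectedness, join one more genus one piece to every variable piece by gluings of the same form. The result is a closed graph manifold with all $d_e=0$. Its tight vertices are the clauses, their charges are zero, and $b_e$ is the sign of the literal.

Given a satisfying assignment, use it as the signs $\e_w$ of the variables, and put $r_e=0$ on every edge starting at a clause. With any choice of the remaining data, this weighting is balanced.

Conversely, take a balanced weighting, and suppose that $\w_e$ has only one sign at a clause $v$. By (B2), $v$ is exact. By (B1), its three ratios are zero. Then $\{v\}$ is an isolated tree violating (B3). So the numbers $b_e\e_w$ take both signs at each clause, and the $\e_w$ form a satisfying assignment.
\end{proof}

\subsection{Questions}
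The proof of Theorem~\ref{main} uses nilpotent quotients in which the boundary tori of a piece are central and embedded. A hyperbolic piece need not have any such quotient. Theorem~\ref{braids} decides the question of Kin and Rolfsen in zero entropy, and we ask about the remaining case.

\begin{ques}
Is there an algorithm which decides whether a pseudo-Anosov braid is order-preserving?
\end{ques}

\appendix
\section{Ordering a free group from its homology}\label{s:free}

The argument follows Perron and Rolfsen \cite{PR03}. A version in infinite rank, using an ordered basis, is in \cite{CCR24}. We give a form which needs no basis.

\begin{lem}\label{tensor}
If $U$ and $V$ are ordered real vector spaces, then $U\otimes_\R V$ has an ordering which is preserved by $\phi\otimes\psi$ for all linear automorphisms $\phi$ of $U$ and $\psi$ of $V$ that preserve the given orderings.
\end{lem}

\begin{proof}
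A nonzero finite-dimensional ordered real vector space has a nonzero linear functional which is nonnegative on all positive vectors, and it is unique up to a positive factor. Call it the leading functional. Passing to its kernel and repeating, we get a basis in which the ordering is lexicographic.

For $0\ne x\in U\otimes V$, let $U_x$ be the smallest subspace of $U$ with $x\in U_x\otimes V$, and let $\lambda$ be its leading functional. By minimality $(\lambda\otimes1)x\ne0$. Call $x$ positive if this vector of $V$ is positive. The definition is invariant under the maps $\phi\otimes\psi$ and under positive scalars, and exactly one of $\pm x$ is positive.

Let $u_1,\dots,u_m$ be a lexicographic basis of any finite-dimensional subspace containing $U_x$, and write $x=\sum u_i\otimes v_i$. The first coordinate which does not vanish on $U_x$ restricts to its leading functional. So $x$ is positive exactly when the first nonzero $v_i$ is positive. Using one such basis for two positive elements shows that their sum is positive.
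\end{proof}

\begin{proof}[Proof of Proposition~\ref{free}]
Let $R=R_1\supset R_2\supset\cdots$ be the lower central series. By theorems of Magnus and Witt \cite[Chapter 5]{MKS76}, its intersection is trivial and $R_j/R_{j+1}$ embeds in $H_1(R;\R)^{\otimes j}$, compatibly with automorphisms of $R$. By Lemma~\ref{tensor}, each of these quotients has a $G$-invariant ordering. Call $g\in R_j\setminus R_{j+1}$ positive if its class in $R_j/R_{j+1}$ is positive. The quotients are central, so this defines a bi-ordering of $R$, and it is $G$-invariant.
\end{proof}

\end{document}
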